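\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\title{Unbounded Pontryagin numbers from circle quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 53C21, 57R20; secondary 53C23, 57R75}

\begin{document}

\begin{abstract}
We give a short proof of Kotschick's theorem that, up to scale, the signature is the only rational combination of
Pontryagin numbers which is bounded on connected nonnegatively curved manifolds. The proof uses only products of
circle quotients of $S^{4k-3}\times\C P^2$, and requires a single characteristic number of each quotient.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following theorem of Kotschick~\cite[Theorem~1]{K}.
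All manifolds are smooth, closed and oriented.

\begin{thm}\label{t:main}
Let $f$ be a rational linear combination of Pontryagin numbers in dimension $4n$. Unless $f$ is a multiple of the
signature, there is a sequence of connected $4n$-manifolds $M_c$, $c=1,2,\ldots$, of nonnegative sectional curvature,
all with the same Betti numbers, such that $|f[M_c]|\to\infty$.
\end{thm}

The signature is bounded by the middle Betti number, and Gromov~\cite{G} bounded the Betti numbers of a connected
nonnegatively curved manifold in terms of its dimension. As in~\cite{K}, one therefore obtains:

\begin{cor}
For a rational linear combination $f$ of Pontryagin numbers the following are equivalent: $f$ is a multiple of the
signature; $f$ is bounded on connected manifolds of nonnegative sectional curvature; $|f|$ is bounded by a function
of the Betti numbers.
\end{cor}

The proof in~\cite{K}, which extends work of Dessai and Tuschmann~\cite{DT}, uses $\C P^{2k}$-bundles over $S^4$.
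Their nonnegative curvature rests on the theorem of Grove and Ziller~\cite{GZ} about principal bundles over $S^4$, and
thus on the construction of metrics on manifolds of cohomogeneity one. On the topological side, one shows that these
bundles have signature zero, that all their Pontryagin numbers are linear in a parameter, and that together with
$\C P^2$ they generate the rational cobordism ring. This produces a basis for the kernel of the signature.

Our observation is that no such basis is needed. We write $f$ as a polynomial in the power sums $s_k$ of the
Pontryagin roots, and pick a monomial with as many factors as possible. On a product of manifolds of the
corresponding dimensions all the other monomials of $f$ vanish. It is then enough to find, for each $k\geq 2$,
nonnegatively curved $4k$-manifolds with fixed Betti numbers on which the one number $s_k$ is unbounded. Their
signatures and their other Pontryagin numbers need not be known. Circle quotients of $S^{4k-3}\times\C P^2$ will
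do, and so the Grove--Ziller theorem is not needed either. Apart from O'Neill's formula and basic facts about
characteristic classes, we quote only that the signature is \emph{some} rational combination of Pontryagin numbers.
This fact is used in~\cite{K} as well.

The ingredients have been used before. Projectivised sums of line bundles over complex projective spaces, with their
quotient metrics, were used by Herrmann and Weisskopf~\cite{HW} to study the analogous problem for spin manifolds,
which was then solved by Hsiao and Kotschick; see~\cite{H}. That result leaves out the combinations which factor
through the elliptic genus, for instance all those in dimension $8$, so it does not contain Theorem~\ref{t:main}.
Power sum numbers of similar projective bundles have been computed in the search for cobordism generators;
see~\cite{F,SU,W}. The vanishing on products is a form of the triangularity behind Thom's proof of the linear
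independence of Pontryagin numbers; compare~\cite[\S 16]{MS}. Our contribution is the reduction described above,
together with a choice of examples for which the remaining calculation takes a few lines.

\section{Projective plane bundles over projective spaces}\label{s:proof}

We use rational cohomology, and omit pullbacks from the notation. If $p(TM)=\prod_i(1+t_i^2)$ is a formal
factorization of the total Pontryagin class, let
$$
s_j(M)=\sum_i t_i^{2j}\in H^{4j}(M) \qquad (j\geq 1) \ .
$$
By Newton's identities $\Q[p_1,p_2,\ldots]=\Q[s_1,s_2,\ldots]$. Thus a rational linear combination of Pontryagin
numbers in dimension $4n$ is given by a polynomial $f$ \emph{of weight $n$} in the $s_j$, that is, by a rational
linear combination of monomials $s_{j_1}\cdots s_{j_m}$ with $j_1+\ldots+j_m=n$. We write $f[M]$ for its value on the
fundamental class of $M$. By the Whitney sum formula the classes $s_j$ are additive:
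\begin{equation}\label{eq:add}
s_j(N_1\times\ldots\times N_l)=s_j(N_1)+\ldots+s_j(N_l) \ .
\end{equation}

For positive integers $k$ and $c$ consider the connected $4k$-manifold
$$
X_k(c)=(S^{4k-3}\times\C P^2)/S^1 \ , \qquad
\lambda\cdot(z,[w_0:w_1:w_2])=(\lambda z,[\lambda^c w_0:w_1:w_2]) \ ,
$$
where $S^{4k-3}$ is the unit sphere in $\C^{2k-1}$. Note that $X_1(c)=\C P^2$. The circle acts freely, and by
isometries of the product of the round metric and the Fubini--Study metric. Since Riemannian submersions do not
decrease sectional curvature~\cite{ON}, the quotient is nonnegatively curved.

By construction, $X_k(c)$ is the bundle of lines in $E=H^{\otimes c}\oplus\C^2$, where $H$ is the hyperplane bundle
over $\C P^{2k-2}$. We give it the complex orientation.

\begin{prop}\label{p:s}
The Betti numbers of $X_k(c)$ do not depend on $c$, and
$$
s_k[X_k(c)]=(2k+1)\,c^{2k-2} \ .
$$
\end{prop}

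\begin{proof}
Let $\Lambda$ be the fiberwise hyperplane bundle, and put $x=c_1(H)$, $y=c_1(\Lambda)$ and $u=cx$. By the
Leray--Hirsch theorem $X_k(c)$ has the Betti numbers of $\C P^{2k-2}\times\C P^2$. The class $x^{2k-2}$ is dual to a
fiber, so $x^{2k-2}y^2$ evaluates to $1$ on the fundamental class.

If $V$ is the vertical tangent bundle, the Euler sequence gives $V\oplus\C\cong\Lambda\otimes E$. This bundle has
Chern roots $y$, $y$, $y+u$, and its third Chern class vanishes because $V$ has rank $2$. As $x^{2k-1}=0$, we have
the two relations
\begin{equation}\label{eq:rel}
y^2(y+u)=0 \ , \qquad u^{2k-1}=0 \ .
\end{equation}
The base has dimension less than $4k$ and so contributes nothing to $s_k$. Hence
$$
s_k(X_k(c))=2y^{2k}+(y+u)^{2k} \ .
$$
The first relation gives $y^{2k}=(-u)^{2k-2}y^2=u^{2k-2}y^2$. Next, expand the second factor of
$(y+u)(y+u)^{2k-1}$. By~\eqref{eq:rel} only its term linear in $y$ contributes, so that
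$$
(y+u)^{2k}=(y+u)\cdot(2k-1)u^{2k-2}y=(2k-1)u^{2k-2}y^2 \ .
$$
Therefore $s_k(X_k(c))=(2k+1)u^{2k-2}y^2=(2k+1)c^{2k-2}x^{2k-2}y^2$.
\end{proof}

\begin{prop}\label{p:long}
Let $g$ be a non-zero polynomial of weight $n$ in which the monomial $s_1^n$ does not occur. Then there are
positive integers $k_1,\ldots,k_l$ with sum $n$ such that the products
$$
M_c=X_{k_1}(c)\times\ldots\times X_{k_l}(c)
$$
satisfy $|g[M_c]|\to\infty$ as $c\to\infty$.
\end{prop}

\begin{proof}
Among the monomials occurring in $g$ choose one, $s_{k_1}\cdots s_{k_l}$, for which the number $l$ of factors,
counted with multiplicity, is maximal. Let $a\neq 0$ be its coefficient. As this monomial is not $s_1^n$, we have
$l<n$.

Evaluate any monomial $s_{j_1}\cdots s_{j_m}$ of $g$ on $M_c$, and multiply out using~\eqref{eq:add}. There is one
term for each way of assigning the $m$ factors of the monomial to the $l$ factors of $M_c$. For degree reasons a term
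vanishes unless, for every $i$, the indices assigned to the $i$th factor of $M_c$ add up to $k_i$. In particular the
assignment must be onto. Since $m\leq l$, it is then a bijection, and $(j_1,\ldots,j_m)$ is a reordering of
$(k_1,\ldots,k_l)$. So only the chosen monomial contributes to $g[M_c]$. If $r\geq 1$ is the number of permutations
fixing the tuple $(k_1,\ldots,k_l)$, then Proposition~\ref{p:s} gives
$$
g[M_c]=a\,r\prod_{i=1}^l s_{k_i}[X_{k_i}(c)]=a\,r\,c^{2(n-l)}\prod_{i=1}^l(2k_i+1) \ .
$$
This is a non-zero multiple of a positive power of $c$.
\end{proof}

By Thom~\cite{T}, there is a polynomial $L_n$ of weight $n$ such that $L_n[M]$ is the signature of $M$ for every
$4n$-manifold $M$; see also~\cite[Theorem~19.4]{MS}. It is non-zero because $\C P^{2n}$ has signature $1$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every sequence of products $M_c$ as in Proposition~\ref{p:long} consists of connected nonnegatively curved manifolds
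whose Betti numbers do not depend on $c$. In particular the signature $L_n[M_c]$ is bounded along every such sequence.
By Proposition~\ref{p:long}, the monomial $s_1^n$ must therefore occur in $L_n$.

Given $f$, we can thus choose $t\in\Q$ so that $s_1^n$ does not occur in $g=f-tL_n$. If $f$ is not a multiple of the
signature, then $g\neq 0$, and Proposition~\ref{p:long} provides a sequence with $|g[M_c]|\to\infty$. Since
$L_n[M_c]$ is bounded, $|f[M_c]|\to\infty$ as well.
\end{proof}

\section{Relation with cobordism theory}

Cobordism theory enters Section~\ref{s:proof} only through the existence of $L_n$. Without it,
Proposition~\ref{p:long} still shows that a polynomial of weight $n$ which is bounded on products of the $X_k(c)$ is
determined by its coefficient of $s_1^n$. Hence these polynomials form a vector space of dimension at most one.
Thom's result serves only to identify this space as the line spanned by the signature. The following two examples,
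which are not needed for the proof, show how this works in low dimensions.

\begin{ex}
For $X_2(c)$ we have $s_1=3x^2+2y^2+(y+u)^2$, and the relations~\eqref{eq:rel} give $s_1^2[X_2(c)]=7c^2+18$. Since
$s_2[X_2(c)]=5c^2$, the only bounded combinations in dimension $8$ are the multiples of $5s_1^2-7s_2$. This
combination takes the value $90$ on $\C P^2\times\C P^2$. Substituting $s_1=p_1$ and $s_2=p_1^2-2p_2$, we recover
$$
L_2=\frac{1}{90}(5s_1^2-7s_2)=\frac{1}{45}(7p_2-p_1^2) \ .
$$
\end{ex}

\begin{ex}
In dimension $12$, subtracting a multiple of the signature leaves $g=\alpha s_1s_2+\beta s_3$. If $\alpha\neq 0$, the
proof uses $g[\C P^2\times X_2(c)]=15\alpha c^2$, which holds whatever $\beta$ is. If $\alpha=0$, it uses
$g[X_3(c)]=7\beta c^4$. In neither case does one have to know $s_1s_2[X_3(c)]$.
\end{ex}

\end{document}
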